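\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\koba}{\mathsf{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Localization of the Kobayashi distance]{Localization of the Kobayashi distance: the exact local hypothesis and the sharp error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that additive localization of the Kobayashi distance holds for all bounded domains with a given germ at a boundary point exactly when the weak Gromov property holds there. For complete hyperbolic domains, this makes weak visibility along an open piece of the boundary necessary as well as sufficient. We also replace the additive constant by an error term of optimal order, and construct a smooth bounded convex domain in $\C^2$, without analytic discs in its boundary, for which additive localization fails.
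\end{abstract}

\maketitle

\section{Introduction}

For a domain $\Omega\subset\C^d$, $d\geq1$, write $\koba_\Omega$ for its Kobayashi pseudodistance and $\kappa_\Omega$ for its Kobayashi--Royden pseudometric. If $G$ is a subdomain, typically $G=U\cap\Omega$ with $U$ a neighbourhood of a boundary point, then $\koba_\Omega\leq\koba_G$. One speaks of additive localization when $\koba_G-\koba_\Omega$ is bounded near that point. This paper determines which local hypothesis is needed for this, and how large the difference can then be.
\medskip

Additive localization was established by Liu--Wang \cite{LW} under log-type convexity, and by Bracci--Nikolov--Thomas \cite{BNT} under local convexity and visibility. Sarkar \cite[Theorems~1.1 and~1.3]{S} showed that weak visibility alone suffices. Nikolov--\"Okten--Thomas \cite{NOT} reduced the hypothesis to visibility at a single point. They also observed that, when it is imposed on $U\cap\Omega$, it can be weakened to the weak Gromov property (Definition~\ref{D:Gromov}), and left open whether it can be relaxed when it is imposed on $\Omega$. Nikolov--\"Okten \cite{NO} gave conditions under which the difference tends to zero, without a rate. Recently, Rawat--Sarkar \cite{RS} proved boundedness under a form of visibility that does not refer to the boundary. Rates have been obtained under convexity-type or strong pseudoconvexity assumptions \cite{NT,N1}. All these results give sufficient conditions.
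\medskip

Our first result gives the error term, in terms of the Gromov product $(z|w)^\Omega_o$. Its proof builds on the idea, used in \cite{BNT,S}, of integrating Royden's localization lemma along almost-geodesics.

\begin{theorem}\label{T:rate}
Let $\Omega\subset\C^d$ be a Kobayashi hyperbolic domain, $G\subsetneq\Omega$ a subdomain and $o\in G$. Let $\emptyset\neq W\subset W_0\subset G$, where $W_0$ is open and $c:=\koba_\Omega(W_0,\Omega\setminus G)>0$. Suppose that, for some $M\geq0$,
\begin{equation}\label{E:H}
\koba_G(z,o)\leq\koba_G(z,G\setminus W_0)+M\qquad\text{for all }z\in W.
\end{equation}
Then there is a constant $C$, depending only on $c$ and $M$, such that for all $z,w\in W$,
\begin{equation}\label{E:rate}
0\leq\koba_G(z,w)-\koba_\Omega(z,w)\leq C\big(1-e^{-\koba_\Omega(z,w)}\big)\,e^{-2(z|w)^\Omega_o}.
\end{equation}
The exponent $2$ cannot be increased, already for $d=1$.
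\end{theorem}

\begin{remark}
Condition \eqref{E:H} is the weak Gromov property, written for sets. It follows from weak visibility with respect to either $G$ or $\Omega$ (Proposition~\ref{P:suff}). Hence, for connected $U\cap\Omega$, Theorem~\ref{T:rate} sharpens the additive localization theorems of \cite{S,NOT,RS}. The right-hand side of \eqref{E:rate} is at most $C\min\{1,\koba_\Omega(z,w)\}$, so multiplicative localization is included. Moreover, $\koba_G-\koba_\Omega\to0$ and $\koba_G/\koba_\Omega\to1$ whenever $(z|w)^\Omega_o\to\infty$.
\end{remark}

Our second result shows that no weaker local hypothesis will do, even among pseudoconvex or complete hyperbolic domains.

\begin{theorem}\label{T:iff}
Let $G\subset\C^d$ be a bounded domain, $o\in G$ and $p\in\partial G$. The following are equivalent.
\begin{enumerate}
\item $G$ has the weak Gromov property at $p$.
\item For every bounded domain $\Omega$ that coincides with $G$ near $p$,
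\[
\limsup_{z,w\to p}\big(\koba_G(z,w)-\koba_\Omega(z,w)\big)<\infty.
\]
\item For every such $\Omega$ there is $C>0$ such that, for all $z,w\in G$ near $p$,
\[
\koba_G(z,w)-\koba_\Omega(z,w)\leq C\big(1-e^{-\koba_\Omega(z,w)}\big)\,e^{-2(z|w)^G_o}.
\]
\end{enumerate}
Suppose in addition that $G$ is locally connected at $p$ and is pseudoconvex (respectively, complete). Then {\rm(1)} already follows if {\rm(2)} holds for all pseudoconvex (respectively, complete) $\Omega$.
\end{theorem}

\begin{remark}
For small $U$ we have $\koba_{U\cap\Omega}\geq\koba_G$. So if (1) fails, there is an $\Omega$ with the same germ for which $\koba_{U\cap\Omega}-\koba_\Omega$ is unbounded near $p$, for every small $U$. The theorem characterizes germs: an individual domain, such as $\D^2$ at $(1,0)$, may admit additive localization without satisfying (1).

We can also settle whether the weak Gromov property of $\Omega$ itself can replace visibility in \cite[Theorem~9(1)]{NOT}. It can if $\Omega$ is complete. Indeed, then $\koba_\Omega(z,\Omega\setminus U)\to\infty$ as $z\to p$, and Proposition~\ref{P:suff}(3) applies. In general it cannot. Take $p=(1,0)$, $U=B(p,1/4)$ and $\Omega=\D^2\cup(B(0,3)\setminus\overline U)$. Moving from $z$ to $(z_1,1/2)$ shows that $\koba_\Omega(\cdot,o)$ is bounded near $p$, so $\Omega$ has the weak Gromov property there. But $\koba_{U\cap\Omega}\geq\koba_{\D^2}$ is unbounded near $p$.
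\end{remark}

In particular, \cite[Theorem~1.1]{S} has a converse.

\begin{corollary}\label{C:vis}
Let $G$ be a bounded complete domain and $U\subset\C^d$ an open set. Every pair of distinct points of $U\cap\partial G$ has the weak visibility property if and only if {\rm(2)} of Theorem~\ref{T:iff} holds at every $p\in U\cap\partial G$. If $G$ is locally connected at these points, it is enough to consider complete $\Omega$.
\end{corollary}

One might hope that smoothness and convexity of $\Omega$ make visibility unnecessary. They do not, even in the absence of boundary discs.

\begin{theorem}\label{T:convex}
There are a bounded convex domain $\Omega\subset\C^2$, whose boundary is $C^\infty$-smooth and contains no non-constant analytic disc, and sequences $z_n,w_n\to p\in\partial\Omega$ such that, for every sufficiently small neighbourhood $U$ of $p$,
\[
\koba_{U\cap\Omega}(z_n,w_n)-\koba_\Omega(z_n,w_n)\to\infty,\qquad
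\liminf_{n\to\infty}\frac{\koba_{U\cap\Omega}(z_n,w_n)}{\koba_\Omega(z_n,w_n)}\geq2.
\]
\end{theorem}

\subsection*{An integrated form of Royden's lemma and an application}
Theorem~\ref{T:rate} rests on the following inequality, which needs no boundary hypothesis.

\begin{theorem}\label{T:royden}
Let $\Omega$ be a Kobayashi hyperbolic domain, $O\subsetneq\Omega$ an open set and $z,w\in O$. If
\[
h:=\tfrac12\big(\koba_\Omega(z,\Omega\setminus O)+\koba_\Omega(w,\Omega\setminus O)-\koba_\Omega(z,w)\big)>0,
\]
then $\koba_O(z,w)-\koba_\Omega(z,w)\leq(\coth h-1)\big(1-e^{-\koba_\Omega(z,w)}\big)$.
\end{theorem}

For $\Omega=\D$, $O=r\D$, $z=0$ and $w\to0$, the ratio of the two sides tends to $1$. The same method gives a better exponent at suitable convexifiable points.

\begin{theorem}\label{T:smooth}
Let $\Omega$ be a bounded domain whose boundary is Dini-smooth near $p$. Suppose that a biholomorphism $\Psi$ of a neighbourhood $U_0$ of $p$ maps $U_0\cap\Omega$ onto a convex domain $Q$, and that the complex tangent hyperplane at $\Psi(p)$ meets $\overline Q$ only at $\Psi(p)$. Then for every neighbourhood $U$ of $p$ there is $C>0$ such that, for $z,w\in\Omega$ near $p$ and $v\in\C^d$,
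\begin{align}
\kappa_{U\cap\Omega}(z;v)&\leq\big(1+C\delta_\Omega(z)^2\big)\kappa_\Omega(z;v),\label{E:sm1}\\
\koba_{U\cap\Omega}(z,w)-\koba_\Omega(z,w)&\leq C|z-w|\Big(|z-w|+\sqrt{\delta_\Omega(z)\delta_\Omega(w)}\Big).\label{E:sm2}
\end{align}
\end{theorem}

\begin{remark}
The theorem covers $C^2$ strongly pseudoconvex points, and it allows infinite type. Nikolov--Thomas \cite{NT} proved \eqref{E:sm2} for $d=1$. For $d\geq2$ they obtained $C|z-w|^{1/m}$ at $\C$-convexifiable points of type $m$, and asked for the correct exponent. Nikolov \cite{N1} obtained sharper bounds under global assumptions: convexity with visibility, or a strongly pseudoconvex point of a pseudoconvex domain that is smooth or has Stein compact closure. We claim no priority in those cases. The point of Theorem~\ref{T:smooth} is that only boundedness is assumed away from $p$. For earlier estimates of the type \eqref{E:sm1}, see \cite{FR,FN,Wo}.

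The order is optimal. For the upper half-plane, $U=\D$ and $0<s<t<1$, the difference at $is,it$ equals $\frac12\log\frac{1-s^2}{1-t^2}$. A M\"obius map transfers this example to $\D$, and hence to the slice $\D\times\{0\}$ of the unit ball.
\end{remark}

\section{Preliminaries}

\subsection{Notations and conventions}
\begin{itemize}
\item $B(x,r)$ is the Euclidean ball, $\D$ the unit disc, and $\delta_\Omega$ the Euclidean distance to $\partial\Omega$. We normalize by $\koba_\D(0,t)=\tanh^{-1}t$.
\item For an open set $O$, $\koba_O(z,w)$ is the infimum of the $\kappa_O$-lengths of absolutely continuous curves in $O$ from $z$ to $w$. For a domain this agrees with the definition by chains of discs \cite{R,V}. Distances between sets are infima, and $\inf\emptyset=+\infty$.
\item $(z|w)^\Omega_o:=\frac12\big(\koba_\Omega(z,o)+\koba_\Omega(w,o)-\koba_\Omega(z,w)\big)\geq0$.
\item If $O\subset B(0,R)$, then $\kappa_O(x;v)\geq|v|/R$. In the right half-plane, the distance from $a$ to $b$ is at least $\frac12\log|b/a|$ and at least $\frac12\log(\re b/\re a)$.
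\item \emph{Complete} means complete hyperbolic. Complete domains are pseudoconvex and have compact closed $\koba$-balls. Bounded planar domains are complete. See \cite{JP}.
\item $G$ is \emph{locally connected at} $p\in\partial G$ if every neighbourhood $V$ of $p$ contains a neighbourhood $W$ such that $W\cap G$ lies in one component of $V\cap G$.
\end{itemize}

\begin{definition}
An \emph{$\eps$-almost-geodesic} of $\Omega$ is an absolutely continuous curve $\gamma:[0,T]\to\Omega$ with $\kappa_\Omega(\gamma;\gamma')\leq1$ almost everywhere and
\[
|t-s|-\eps\leq\koba_\Omega(\gamma(s),\gamma(t))\leq|t-s|\qquad\text{for all }s,t.
\]
\end{definition}

These are the $(1,\eps)$-almost-geodesics of Bharali--Zimmer. In a hyperbolic domain, any two points are joined by one for each $\eps>0$ \cite[Proposition~5.3]{BZ}.

\begin{definition}
Two subsets of $\Omega$ have the \emph{weak visibility property} if, for each $\eps>0$, some compact subset of $\Omega$ meets every $\eps$-almost-geodesic joining them. Two boundary points have this property if they have neighbourhoods whose intersections with $\Omega$ have it.
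\end{definition}

\begin{definition}[cf.\ \cite{NOT,NO}]\label{D:Gromov}
A domain $G$ has the \emph{weak Gromov property} at $p\in\partial G$ if, for some (equivalently, every) $o\in G$ and every neighbourhood $V$ of $p$,
\[
\limsup_{z\to p}\big(\koba_G(z,o)-\koba_G(z,G\setminus V)\big)<\infty.
\]
\end{definition}

We shall use \cite[Proposition~3.2]{S} in the following form. Suppose that $\Omega$ is hyperbolic, that all pairs of distinct points of $U\cap\partial\Omega$ have the weak visibility property, and that $W\Subset V\Subset U$ are open. Then $W\cap\Omega$ and $\Omega\setminus V$ have the weak visibility property, and $\koba_\Omega(V\cap\Omega,\Omega\setminus U)>0$.

\section{Proofs of the main results}

\noindent{\bf Royden's Localization Lemma} \cite[Lemma~2]{R}{\bf.} If $\Omega$ is hyperbolic and $O\subsetneq\Omega$ is open, then
\[
\kappa_O(x;v)\leq\coth\big(\koba_\Omega(x,\Omega\setminus O)\big)\,\kappa_\Omega(x;v),\qquad x\in O,\ v\in\C^d.
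\]

\begin{proof}[Proof of Theorem~\ref{T:royden}]
Put $a=\koba_\Omega(z,\Omega\setminus O)$ and $b=\koba_\Omega(w,\Omega\setminus O)$. For $0<\eps<2h$, let $\gamma:[0,T]\to\Omega$ be an $\eps$-almost-geodesic from $z$ to $w$. Put $h'=(a+b-T)/2>0$ and $t_0=a-h'$. Since $|a-b|\leq T$, we have $t_0\in[0,T]$. The triangle inequality, applied at both endpoints, gives
\begin{equation}\label{E:tent}
\koba_\Omega(\gamma(t),\Omega\setminus O)\geq\max\{a-t,\,b-(T-t)\}=h'+|t-t_0|.
\end{equation}
In particular, $\gamma$ stays in $O$. For $s\geq0$ we have $\coth(h'+s)-1\leq(\coth h'-1)e^{-2s}$. So Royden's lemma yields
\[
\koba_O(z,w)\leq T+(\coth h'-1)\int_0^Te^{-2|t-t_0|}\,dt.
\]
The integral equals $1-\frac12(e^{-2t_0}+e^{-2(T-t_0)})$, which is at most $1-e^{-T}$. Now let $\eps\to0$.
\end{proof}

The next lemma says that the cost of leaving a subset is local, up to a constant.

\begin{lemma}\label{L:exit}
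Let $\Omega$ be hyperbolic, $O\subsetneq\Omega$ open, $z\in O$ and $a=\koba_\Omega(z,\Omega\setminus O)$.
\begin{enumerate}
\item Let $\gamma:[0,T]\to O$ be an absolutely continuous curve starting at $z$, with $\kappa_\Omega(\gamma;\gamma')\leq1$ and $\kappa_O(\gamma;\gamma')\leq L$ almost everywhere. If $T\leq a+N$ with $N\geq0$, then $\koba_O(z,\gamma(T))\leq a+(N+1)L$.
\item Let $W_0\subset O$ be open, with $z\in W_0$ and $c=\koba_\Omega(W_0,\Omega\setminus O)>0$. Then $\overline{W_0}\cap\Omega\subset O$ and $\koba_O(z,O\setminus W_0)\leq a+2\coth c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\koba_\Omega(\gamma(t),\Omega\setminus O)\geq a-t$. If $a>1$, Royden's lemma shows that the times $t\leq a-1$ contribute at most $\int_1^a\coth x\,dx\leq a$ to the $\kappa_O$-length. In all cases, the remaining times form an interval of length at most $N+1$.

(2) By continuity, $\koba_\Omega(\cdot,\Omega\setminus O)\geq c$ on $\overline{W_0}\cap\Omega$, which gives the inclusion. Take an almost-geodesic from $z$ to $\Omega\setminus O$ of parameter length at most $a+1$, and stop it when it first leaves $W_0$. Apply (1) with $N=1$ and $L=\coth c$.
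\end{proof}

In the following proposition, $G$ need not be contained in $\Omega$.

\begin{proposition}\label{P:general}
Let $G,\Omega$ be hyperbolic domains, $o\in G$, and let $O\subset G\cap\Omega$ be open with $O\neq\Omega$. Let $\emptyset\neq W\subset W_0\subset O$, where $W_0$ is open and $c=\koba_\Omega(W_0,\Omega\setminus O)>0$. If \eqref{E:H} holds, then there is $C=C(c,M)$ such that, for $z,w\in W$,
\[
\koba_G(z,w)-\koba_\Omega(z,w)\leq C\big(1-e^{-\koba_\Omega(z,w)}\big)e^{-2g},
\]
where $g=\frac12\big(\koba_G(z,o)+\koba_G(w,o)-\koba_\Omega(z,w)\big)$.
\end{proposition}

\begin{proof}
Put $M'=M+2\coth c$. By \eqref{E:H} and Lemma~\ref{L:exit}(2), for $x\in W$,
\[
\koba_G(x,o)\leq\koba_O(x,O\setminus W_0)+M\leq\koba_\Omega(x,\Omega\setminus O)+M'.
\]
Hence the number $h$ of Theorem~\ref{T:royden} satisfies $g\leq h+M'$.

\noindent{\bf Case 1.} $h\geq c/2$. Then
\[
\coth h-1\leq\frac{2e^{-2h}}{1-e^{-c}}\leq\frac{2e^{2M'}}{1-e^{-c}}\,e^{-2g}.
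\]
The claim follows from Theorem~\ref{T:royden}, since $\koba_G\leq\koba_O$.

\noindent{\bf Case 2.} $h<c/2$. Then $\koba_\Omega(z,w)\geq2c-2h>c$. The triangle inequality through $o$ gives
\[
\koba_G(z,w)-\koba_\Omega(z,w)\leq2g\leq c+2M'.
\]
So the claim holds with $C=(c+2M')e^{c+2M'}/(1-e^{-c})$.
\end{proof}

\begin{proposition}\label{P:suff}
Let $\Omega,G,W,W_0$ and $c>0$ be as in Theorem~\ref{T:rate}. Each of the following implies \eqref{E:H} for some $M$.
\begin{enumerate}
\item $W$ and $G\setminus W_0$ have the weak visibility property in $G$.
\item $W$ and $\Omega\setminus W_0$ have the weak visibility property in $\Omega$.
\item $\Omega$ is complete, and $\koba_\Omega(z,o)-\koba_\Omega(z,\Omega\setminus W_0)$ is bounded above on $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) we argue as in \cite[Lemma~3.3]{S}. A $1$-almost-geodesic from $z\in W$ to $y\in G\setminus W_0$ meets a fixed compact set $K\subset G$. Therefore $\koba_G(z,o)\leq\koba_G(z,y)+1+\max_K\koba_G(\cdot,o)$.

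Now fix $o'\in\Omega\setminus G$. In case (3), and by the preceding argument also in case (2), there is $N\geq0$ with
\begin{equation}\label{E:glob}
\koba_\Omega(z,o')\leq\koba_\Omega(z,\Omega\setminus W_0)+N,\qquad z\in W.
\end{equation}
Let $\gamma:[0,T]\to\Omega$ be a $1$-almost-geodesic from $z\in W$ to $o'$, and let $t_1$ be its first exit time from $W_0$. With $a=\koba_\Omega(z,\Omega\setminus G)$, inequality \eqref{E:glob} gives $T\leq a+N+1$ and $T-t_1\leq N+1$.

There is $t_2\leq t_1$ such that $\gamma(t_2)$ lies in a compact set $K\subset\Omega$ independent of $z$. In case (2) this follows from visibility. In case (3), take $t_2=t_1$ and let $K$ be the closed $\koba_\Omega$-ball of radius $N+1$ about $o'$. The set $K\cap\overline{W_0}$ is a compact subset of $G$, so Lemma~\ref{L:exit}(1) gives
\[
\koba_G(z,o)\leq a+(N+2)\coth c+\max_{K\cap\overline{W_0}}\koba_G(\cdot,o).
\]
Finally, $a\leq\koba_\Omega(z,o')\leq\koba_G(z,G\setminus W_0)+N$ by \eqref{E:glob}.
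\end{proof}

For the converse in Theorem~\ref{T:iff} we shall attach thin pseudoconvex handles. We use the standard device of adding a small logarithmic pole to a strictly plurisubharmonic function.

Call an open set $H$ \emph{complete at} $y\in\partial H$ if, for some neighbourhood $V$ of $y$, every curve in $V\cap H$ tending to $y$ has infinite $\kappa_{V\cap H}$-length. This holds if $V\cap H$ lies in a complete domain having $y$ on its boundary. It also holds if $V\cap H$ carries a holomorphic function with negative real part that tends to $0$ at $y$.

\begin{lemma}\label{L:handle}
Let $G$ be a bounded pseudoconvex domain, $B=B(0,1)$, $m\in\partial B$, and let $K\supset B$ be a bounded convex domain. Let $A,\Lambda\subset\C^d$, $d\geq2$, be algebraic curves with
\[
\Lambda\cap\overline B=\emptyset,\qquad m\notin A,\qquad A\cap\Lambda\cap\partial G=\emptyset.
\]
Then there is a pseudoconvex open set $H$ such that
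\[
H\cap B=G\cap B,\qquad K\cap\big((A\cap G)\cup\Lambda\big)\subset H\subset K,\qquad m\notin\overline{H\setminus B}.
\]
If $G$ is complete, then $H$ is complete at each of its boundary points.
\end{lemma}

\begin{proof}
Choose polynomial maps $f,g$ with zero sets $A\cup\Lambda$ and $\Lambda$ respectively, with $|f|<1$ on $\overline K$. Let $N=\{|g|<\eta\}$, where $\eta>0$ is smaller than the minimum of $|g|$ on the compact set $\overline B\cup(A\cap\partial G)$. Then $N$ is pseudoconvex and disjoint from $\overline B$. The compact set $\partial G\cap\partial N$ is disjoint from $\overline B\cup A\cup\Lambda$.

Choose a smooth function $0\leq\chi\leq1$ that vanishes near $m$ and equals $1$ outside a small ball about $m$ whose closure misses $A\cup\Lambda$. Put
\[
u=|z|^2-1+\eps\chi\log|f|.
\]
For small $\eps>0$, the function $u-|z|^2/2$ is plurisubharmonic, and $u>0$ on $\partial G\cap\partial N$. Define
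\[
H=K\cap\{u<0\}\cap(G\cup N).
\]
Since $\overline H$ misses $\partial G\cap\partial N$, near each point of $\overline H$ the set $G\cup N$ coincides with $G$, with $N$, or with $\C^d$. Thus $H$ is locally pseudoconvex, and hence pseudoconvex. The three displayed properties hold because $u<0$ on $B$, $u=-\infty$ on $A\cup\Lambda$, and $u=|z|^2-1$ near $m$.

Let $y\in\partial H$. Near $y$, the set $H$ lies in one of $G$, $K$, $N$, $\{u<0\}$ which has $y$ on its boundary. For $G$, use completeness. For the other three, use respectively a supporting affine function, the function $\langle g,g(y)\rangle-\eta^2$, and the Levi polynomial of $u$ at $y$. In the last case $u(y)=0$, so $u$ is smooth and strictly plurisubharmonic near $y$.
\end{proof}

The next lemma is the model for Theorem~\ref{T:convex}. Write $z_j=x_j+iy_j$. For $b>1$ and $\theta>0$, put
\[
\ell_\pm(z_1)=\pm y_1-\theta(b-x_1),\qquad \ell=\max\{0,\ell_+,\ell_-\},\qquad F_\pm=z_2-(\theta\mp i)z_1+\theta b.
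\]
Then $\re F_\pm=x_2-\ell_\pm$.

\begin{lemma}\label{L:model}
Let $E\subset\C$ be a bounded convex domain containing $b$ and $\pm2i\theta b$, and let $\Pi=\{z_1\in E,\ x_2>\ell(z_1)\}$. There is $C_0$ such that, for all small $\delta>0$, there are points $z^\pm\in\Pi$ with first coordinates $\pm2i\theta b$ satisfying
\[
\re F_\pm(z^\pm)=\delta,\qquad\koba_\Pi(z^+,z^-)\leq\tfrac12\log(1/\delta)+C_0.
\]
\end{lemma}

\begin{proof}
Choose a real $b'\in E$ with $b'>b$, and put $q=(b',\theta(b'-b))$. At $q$ we have $\re F_\pm=0$ and $x_2>0$. So, in the affine coordinates $\zeta_\pm=F_\pm-F_\pm(q)$, the domain $\Pi$ is given near $q$ by $\re\zeta_\pm>0$. For a small fixed $r>0$, it therefore contains the bidisc $\{|\zeta_\pm-r|<r\}$. Let $q^+$ and $q^-$ be the points with $(\zeta_+,\zeta_-)=(\delta,r)$ and $(r,\delta)$. Then $\koba_\Pi(q^+,q^-)\leq\frac12\log(2r/\delta)$.

The convex domain $E_\pm=\{z_1\in E:\ell_\pm>\max\{0,\ell_\mp\}\}$ contains $\pm2i\theta b$. The line $\{\zeta_\pm=\delta\}$ is a graph over the $z_1$-plane, and its part over $E_\pm$ lies in $\Pi$. Let $z^\pm$ be its point over $\pm2i\theta b$.

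As $\delta\to0$, the point $q^\pm$ converges to a point near $q$ at which $\ell_\pm=x_2>0$ and $\ell_\mp=x_2-r$. So the first coordinate of $q^\pm$ stays in a compact subset of $E_\pm$. Hence $\koba_\Pi(z^\pm,q^\pm)$ is bounded.
\end{proof}

Our last lemma is a two-constants version of Royden's lemma.

\begin{lemma}\label{L:two}
Let $\Omega$ be bounded and $U$ a ball with $\Omega\not\subset U$. Let $u\leq0$ be continuous on $\overline U\cap\Omega$ and plurisubharmonic on $U\cap\Omega$, with $u\leq-1$ on $\partial U\cap\Omega$. Then, for $x\in U\cap\Omega$,
\[
\kappa_{U\cap\Omega}(x;v)\leq\big(\coth\koba_\Omega(x,\Omega\setminus U)\big)^{|u(x)|}\kappa_\Omega(x;v).
\]
\end{lemma}

\begin{proof}
Put $r=\tanh\koba_\Omega(x,\Omega\setminus U)$. Let $\varphi:\D\to\Omega$ be holomorphic with $\varphi(0)=x$, and let $\Delta$ be the component of $\varphi^{-1}(U)$ containing $0$. By the maximum principle, $\Delta$ is simply connected. Let $g:\Delta\to\D$ be a Riemann map with $g(0)=0$. The function
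\[
s(\zeta)=\log|g(\zeta)/\zeta|+\log(1/r)\,u(\varphi(\zeta))
\]
is subharmonic on $\Delta$. At a point $\xi\in\partial\Delta$, either $|\xi|=1$, or $\varphi(\xi)\in\partial U\cap\Omega$ and $|\xi|\geq r$. In both cases $\limsup_{\zeta\to\xi}s(\zeta)\leq0$. Thus $s(0)\leq0$, that is, $|g'(0)|\leq r^{-|u(x)|}$. The disc $\varphi\circ g^{-1}$ lies in $U\cap\Omega$ and has derivative $\varphi'(0)/g'(0)$ at $0$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rate}]
Apply Proposition~\ref{P:general} with $O=G$. Since $\koba_G\geq\koba_\Omega$, we have $g\geq(z|w)^\Omega_o$, and \eqref{E:rate} follows.

For sharpness, take
\[
\Omega=\D\setminus\{0\},\qquad G=\{0<|z|<e^{-1}\},\qquad W=W_0=\{0<|z|<e^{-2}\},\qquad o=e^{-2}.
\]
Condition \eqref{E:H} holds because every curve leaving $W_0$ meets the circle $|z|=e^{-2}$. For $z=e^{-s}$ and $w=e^{-2s}$ with $s>2$,
\[
\koba_\Omega(z,w)=\tfrac12\log2,\qquad\koba_G(z,w)=\tfrac12\log\frac{2s-1}{s-1},\qquad e^{-2(z|w)^\Omega_o}=\frac2s.
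\]
The difference of the two distances is asymptotic to $1/(4s)$ as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:iff}]
Assume (1), and let $\Omega$ be as in (2). Choose balls $V'\Subset V$ about $p$ with $V\cap\Omega=V\cap G$ and $\Omega\not\subset V$. Put $O=V\cap G$ and $W_0=V'\cap G$. Then $\koba_\Omega(W_0,\Omega\setminus O)>0$, because $\Omega$ is bounded. By (1), condition \eqref{E:H} holds near $p$, so Proposition~\ref{P:general} applies. If $\koba_G(z,w)\geq\koba_\Omega(z,w)$, then $g\geq(z|w)^G_o$; otherwise there is nothing to prove. This gives (3), and (3) clearly implies (2).

Now suppose that (1) fails. There are an open neighbourhood $V$ of $p$ and points $z_n\to p$ with
\[
\koba_G(z_n,o)-\koba_G(z_n,G\setminus V)\to\infty.
\]
In particular, $G\setminus V\neq\emptyset$. After a translation and a dilation, assume that $p=0$ and $B:=B(0,1)\Subset V$.

Choose $R>1$ with $G\Subset B(0,R)$, and put $\Omega=G\cup(B(0,R)\setminus\overline B)$. This is a bounded domain with $\Omega\cap B=G\cap B$. Since $G\setminus V$ is relatively compact in $\Omega$, for each fixed $w\in G$ we have
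\[
\koba_\Omega(z_n,w)\leq\koba_G(z_n,G\setminus V)+O(1).
\]
Hence $\koba_G(z_n,w)-\koba_\Omega(z_n,w)\to\infty$. As $w$ can be arbitrarily close to $p$, statement (2) fails. This proves the equivalence. It also proves the last assertion for $d=1$.

It remains to construct a pseudoconvex, or complete, $\Omega$ when $d\geq2$ and $G$ is pseudoconvex and locally connected at $p$.
\smallskip

\noindent{\bf Step 1: small discs leaving $\overline B$.}
Put $a_n=\koba_G(z_n,G\setminus B)$ and $g_n=\koba_G(z_n,o)-a_n$. Then $g_n\to\infty$. For large $n$, put $\eps_n=8/g_n$. For $x\in G$, define
\[
\tau(x)=\inf\big(\{1\}\cup\{|\zeta|:\varphi\in\mathcal O(\D,G),\ \varphi(0)=x,\ \varphi(\zeta)\notin\overline B\}\big).
\]
The sets $\{\tau<\eps\}$, $0<\eps<1$, are open, as one sees by restricting a disc slightly and translating it. Also, $\tau=0$ on $G\setminus B$, and $\tau(z_n)\geq\tanh a_n$ is bounded away from $0$. If $\tau(x)>0$, every disc in $G$ centred at $x$ maps $\tau(x)\D$ into $\overline B$, and hence into $B$ by the maximum principle. Therefore $\kappa_{G\cap B}(x;v)\leq\kappa_G(x;v)/\tau(x)$.

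Take an almost-geodesic $\gamma$ of $G$ from $z_n$ to $G\setminus B$, of parameter length at most $a_n+1$. Let $t_1=\inf\{t:\tau(\gamma(t))<\eps_n\}$. For large $n$ we have $\tau\geq\eps_n$ on $\gamma([0,t_1])$, so this arc lies in $G\cap B$. Lemma~\ref{L:exit}(1) gives
\[
\koba_{G\cap B}(z_n,\gamma(t_1))\leq a_n+2/\eps_n=a_n+g_n/4.
\]
Choosing a point slightly further along $\gamma$, we find $x_n\in G\cap B$ with $\tau(x_n)<\eps_n$ and
\begin{equation}\label{E:gap}
\koba_G(z_n,o)-\koba_{G\cap B}(z_n,x_n)\to\infty.
\end{equation}

Let $\varphi_n$ be a disc showing that $\tau(x_n)<\eps_n$. Let $\psi_n$ be a Taylor polynomial of $\varphi_n(2\eps_n\zeta)$ of high degree. Then $\psi_n(\overline\D)\subset G$ and $\psi_n(0)=x_n$, and some point $m_n\in\psi_n(\frac12\D)$ lies outside $\overline B$. Since $G$ is bounded, the diameters of the sets $\psi_n(\overline\D)$ tend to $0$. Passing to a subsequence, we may assume that these sets converge to a point $m\in\partial B$. We may also choose unit vectors $v_n$, Hermitian orthogonal to $m_n$, with $v_n\to v$.
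\smallskip

\noindent{\bf Step 2: one handle.}
We claim that for every $r>0$ and every integer $\nu\geq1$ there are indices $j,n\geq\nu$ and a pseudoconvex open set $H$ such that
\begin{equation}\label{E:onehandle}
\begin{gathered}
H\cap B=G\cap B,\qquad\overline{H\setminus B}\subset B(m,r)\setminus\{m\},\\
\koba_G(z_n,z_j)-\koba_H(z_n,z_j)\geq\nu.
\end{gathered}
\end{equation}

Let $\sigma\geq0$ be a smooth function of small $C^2$-norm, compactly supported in $B(m,r)$, with $\sigma(m)>0$. The domain $K=\{|z|^2-1<\sigma\}$ is convex and contains $B$ and some ball $B(m,5s)$. Moreover, $K\setminus B\subset\operatorname{supp}\sigma$.

Put $q_n=m_n+sv_n$ and $q=m+sv$, so that $|q|>1$. Put $q'=q+sv'$, where $v'$ is a unit vector orthogonal to $q$. The complex line through $m_n$ and $q_n$ misses $\overline B$. So does the line through $q$ and $q'$, and hence so does the line through $q_n$ and $q'$ for large $n$. Let $\Lambda_n$ be the union of the line through $m_n,q_n$ and the line through $q_n,q'$. For large $n$, the three discs
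\[
\psi_n,\qquad\zeta\mapsto m_n+2\zeta(q_n-m_n),\qquad\zeta\mapsto q_n+2\zeta(q'-q_n)
\]
lie in $B(m,4s)$. They form a chain from $x_n$ to $q'$ of length at most $3\tanh^{-1}\frac12<2$.

Fix a large $j\geq\nu$, and let $n>j$. The algebraic curves $A=\psi_j(\C)\cup\psi_n(\C)$ and $\Lambda=\Lambda_j\cup\Lambda_n$ have finite intersection, because $x_j,x_n\in B$. Both $A$ and $\partial G$ are closed and nowhere dense. So there are arbitrarily small $t\in\C^d$ for which $A+t$ and $\Lambda+t$ satisfy the hypotheses of Lemma~\ref{L:handle}. Take such a $t$ with $|t|<s$, so small that
\[
\psi_i(\overline\D)+t\subset G,\qquad\koba_{G\cap B}(x_i,x_i+t)\leq1\qquad(i=j,n).
\]
The set $H$ given by the lemma contains the six translated discs. Hence
\[
\koba_H(z_n,z_j)\leq\koba_{G\cap B}(z_n,x_n)+\koba_{G\cap B}(z_j,x_j)+6.
\]
On the other hand, $\koba_G(z_n,z_j)\geq\koba_G(z_n,o)-\koba_G(z_j,o)$. Since $j$ is fixed, \eqref{E:gap} gives \eqref{E:onehandle} for large $n$.
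\smallskip

\noindent{\bf Step 3: infinitely many handles.}
Put $r_1=1/2$. Given $r_\nu$, let $H_\nu$ satisfy \eqref{E:onehandle} with $r=r_\nu$, and put $R_\nu=\overline{H_\nu\setminus B}$. Choose $0<s_\nu<r_\nu$ such that $B(m,2s_\nu)$ misses $R_1\cup\dots\cup R_\nu$. Then choose $0<r_{\nu+1}<s_\nu/2$ so small that
\begin{equation}\label{E:neck}
\tanh(s_\nu/2)\,\koba_{B(0,1+r_{\nu+1})}(x,m)\geq\nu\qquad\text{for }x\in\overline B,\ |x-m|=s_\nu.
\end{equation}
To see that this is possible, apply the map $\langle\cdot,m\rangle/(1+r_{\nu+1})$ into $\D$, and note that $\re\langle x,m\rangle\leq1-s_\nu^2/2$.

The compact sets $R_\nu$ are pairwise disjoint, and $H_\nu$ coincides with $G\cap B$ outside $R_\nu$. So $H_1\cup\dots\cup H_\nu$ coincides near each point with one of the $H_i$, and is pseudoconvex. The increasing union $D=\bigcup_\nu H_\nu\subset B(0,2)$ is therefore pseudoconvex, and $D\cap B=G\cap B$. By local connectedness, one component $\Omega$ of $D$ coincides with $G$ near $p$. By \eqref{E:onehandle}, statement (2) fails for $\Omega$.
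\smallskip

\noindent{\bf Step 4: completeness.}
Suppose that $G$ is complete and $\Omega$ is not. Joining the terms of a rapidly Cauchy, non-convergent sequence gives a curve of finite $\kappa_\Omega$-length. As $\Omega$ is bounded, this curve tends to a point $y\in\partial\Omega$. By Royden's lemma, for every neighbourhood $V$ of $y$, a tail of the curve has finite $\kappa_{V\cap\Omega}$-length. Near any point other than $m$, the set $D$ coincides with some $H_\nu$, which is complete at its boundary points by Lemma~\ref{L:handle}. Hence $y=m$.

For large $\nu$, the curve then has a final arc in $\overline{B(m,s_\nu)}$ starting at a point $x\in B$ with $|x-m|=s_\nu$. Along this arc, $\koba_\Omega(\cdot,\Omega\setminus B(m,2s_\nu))\geq s_\nu/2$. Also,
\[
\Omega\cap B(m,2s_\nu)\subset B\cup B(m,r_{\nu+1})\subset B(0,1+r_{\nu+1}).
\]
By Royden's lemma and \eqref{E:neck}, the arc has $\kappa_\Omega$-length at least $\nu$. As $\nu$ is arbitrary, this is a contradiction.
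\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:vis}]
By Theorem~\ref{T:iff}, it suffices to show that weak visibility on $U\cap\partial G$ is equivalent to the weak Gromov property at all points of $U\cap\partial G$. Visibility implies that property by \cite[Proposition~3.2]{S} and the first paragraph of the proof of Proposition~\ref{P:suff}.

For the converse we use an argument close to those of \cite[Proposition~2.5]{BNT} and \cite[Theorem~2]{N2}. Let $p\neq q$ be points of $U\cap\partial G$. Choose $r>0$ with $|p-q|>5r$ and
\[
S:=\overline{B(p,2r)}\cup\overline{B(q,r)}\subset U.
\]
By compactness of $S\cap\overline G$, there is $C$ such that $\koba_G(x,o)\leq\koba_G(x,y)+C$ whenever $x\in S\cap G$, $y\in G$ and $|x-y|\geq r$.

Let an $\eps$-almost-geodesic join $z\in B(p,r)$ to $w\in B(q,r)$. Let $x$ and $y$ be its first points at Euclidean distance $2r$ and $3r$ from $p$. Then
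\begin{align*}
\koba_G(z,o)+\koba_G(w,o)+\eps&\geq\koba_G(z,x)+\koba_G(x,y)+\koba_G(y,w)\\
&\geq\koba_G(z,o)+\koba_G(x,o)+\koba_G(w,o)-3C.
\end{align*}
So $x$ lies in the compact set $\{\koba_G(\cdot,o)\leq3C+\eps\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:convex}]
Let $\phi_0\geq0$ be a smooth convex function on $\C$ with zero set $\{|z_1|\leq2\}$. We construct smooth convex functions $\phi_n=\phi_{n-1}+\eps_n\Phi_n$, each vanishing near $[0,1]$.

Suppose that $\phi_{n-1}$ vanishes on a convex open neighbourhood $E$ of $[0,1]$. Choose $b\in E\cap(1,2)$ and $0<\theta<1/n$ with $\pm2i\theta b\in E$, and apply Lemma~\ref{L:model}. Fix $\delta<\theta/2$ so small that
\[
\lambda_n:=\tfrac12\log(1/\delta)+C_0+1\geq n,\qquad\log\frac{\theta}{2\delta}\geq\Big(2-\frac1n\Big)\lambda_n.
\]
A finite chain of relatively compact discs gives a compact set $X_n\subset\Pi$, containing $z^\pm$, such that $\koba_D(z^+,z^-)\leq\lambda_n$ for every domain $D\supset X_n$. Choose $\mu_n>0$ with $x_2-\ell(z_1)\geq3\mu_n$ on $X_n$.

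Let $\Phi_n$ be the convolution of $\ell$ with a radial mollifier of small support. Then $\Phi_n$ is convex, vanishes near $[0,1]$, and satisfies $\ell\leq\Phi_n\leq\ell+\mu_n$. Finally, take $\eps_n>0$ so small that
\begin{itemize}
\item $\eps_n|z_2|^2\leq\mu_n$ and $\eps_n|z_2|\leq1/n$ on $X_n$;
\item the $C^n$-norm of $\eps_n\Phi_n$ on $\{|z_1|\leq n+2\}$ is at most $2^{-n}\min\{1,\eps_1\mu_1,\dots,\eps_{n-1}\mu_{n-1}\}$.
\end{itemize}
The limit $\phi=\lim\phi_n$ is smooth and convex. Put
\[
\rho=|z_2|^2-x_2+\phi(z_1),\qquad\Omega=\{\rho<0\},\qquad p=0.
\]
Since $\rho$ is convex, tends to infinity and takes negative values, $\Omega$ is a bounded convex domain with smooth boundary. Also, $p\in\partial\Omega$.

If $(f_1,f_2)$ is an analytic disc in $\partial\Omega$, then the subharmonic functions $|f_2|^2-\re f_2$ and $\phi\circ f_1$ have sum zero. So both are harmonic, which forces $f_2$, and then $\phi\circ f_1$, to be constant. If $f_1$ were non-constant, the convex function $\phi$ would be constant on an open set, and hence equal to its minimum $0$ there. But the $n$th step shows that $\phi(z_1)=0$ implies $|y_1|\leq4/n$. So the zero set of $\phi$ lies in the real axis, and the disc is constant.

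Return to the notation of the $n$th step. Put $S_n(z)=(z_1,\eps_nz_2)$, and let the $n$th terms of the required sequences be $S_n(z^+)$ and $S_n(z^-)$. Both tend to $p$. On $X_n$ we have $\phi_{n-1}=0$ and $\sum_{j>n}\eps_j\Phi_j<\eps_n\mu_n$. Hence
\[
\eps_n^{-1}\rho\circ S_n<\mu_n-x_2+(\ell+\mu_n)+\mu_n\leq0\qquad\text{on }X_n.
\]
Thus $X_n\subset S_n^{-1}(\Omega)$, and $\koba_\Omega(S_nz^+,S_nz^-)\leq\lambda_n$.

Now let $U\subset\{|x_1|<1/2\}$ be a neighbourhood of $p$, and let $n$ be large. Since $\phi\geq\eps_n\ell$, on $S_n^{-1}(U\cap\Omega)$ we have $x_2>\ell(z_1)$. Therefore, on this set,
\[
\re F_\pm>0,\qquad\re F_++\re F_-=2x_2+2\theta(b-x_1)\geq\theta.
\]
Since $\re F_\pm(z^\pm)=\delta<\theta/2$, every curve in this set from $z^+$ to $z^-$ has a point where $\re F_+=\re F_-\geq\theta/2$. Map the part before this point into the right half-plane by $F_+$, and the part after it by $F_-$. Each part has length at least $\frac12\log(\theta/2\delta)$. So
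\[
\koba_{U\cap\Omega}(S_nz^+,S_nz^-)\geq(2-1/n)\lambda_n.
\]
As $\lambda_n\geq n$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:smooth}]
Write $\delta=\delta_\Omega$; the constant $C$ may change from line to line. Shrinking $U$, we may assume that it is a ball about $p$ with $U\Subset U_0$ and $\Omega\not\subset U$. By \cite[Theorem~7]{NA}, Dini-smoothness gives, for $z,w\in\Omega$ near $p$,
\begin{equation}\label{E:NA}
\koba_\Omega(z,w)\leq\log\Big(1+\frac{2|z-w|}{\sqrt{\delta(z)\delta(w)}}\Big).
\end{equation}

For $x\in\overline\Omega$ near $p$, let $\xi\in\partial Q$ be nearest to $\Psi(x)$, and let $n_\xi$ be the inner unit normal at $\xi$. Put $L_x=\langle\Psi(\cdot)-\xi,n_\xi\rangle$. Then $\re L_x>0$ on $U_0\cap\Omega$, and $0<L_x(x)\leq C\delta(x)$ for $x\in\Omega$. As $x\to p$, we have $L_x\to L_p$ uniformly on $\overline U$, and $L_p$ vanishes on $\overline U\cap\overline\Omega$ only at $p$. Hence, for each ball $V'\subset U$ about $p$, the function $|L_x|$ is bounded away from $0$ on $(\overline U\setminus V')\cap\Omega$, uniformly for $x$ near $p$.

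Let $V'\Subset V\subset U$ be balls about $p$. Mapping $V\cap\Omega$ into the right half-plane by $L_x$ and using Lemma~\ref{L:exit}(2), we obtain, for $x$ near $p$,
\begin{equation}\label{E:kpoint}
\koba_\Omega(x,\Omega\setminus V)\geq\koba_{V\cap\Omega}\big(x,(V\setminus V')\cap\Omega\big)-C\geq\tfrac12\log\frac1{\delta(x)}-C.
\end{equation}
(This estimate is also contained in \cite[Theorem~6.13]{BNT}.)

Next, $\re\frac{L}{1+L}\geq\frac{|L|^2}{(1+|L|)^2}$ whenever $\re L\geq0$. So $u=-N\re\frac{L_x}{1+L_x}$ satisfies the hypotheses of Lemma~\ref{L:two}, with a constant $N$ independent of $x$ near $p$. We have $|u(x)|\leq C\delta(x)$. By \eqref{E:kpoint}, also $\log\coth\koba_\Omega(x,\Omega\setminus U)\leq C\delta(x)$. The lemma now gives \eqref{E:sm1}.

Fix a ball $V\subset U$ about $p$ such that \eqref{E:sm1} and \eqref{E:NA} hold on $V\cap\Omega$. Put $a(x)=\koba_\Omega(x,\Omega\setminus V)$. Applying \eqref{E:NA} with one point fixed gives $\delta(x)\leq Ce^{-2a(x)}$ on $V\cap\Omega$.

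For $z,w$ near $p$, put $k=\koba_\Omega(z,w)$ and $h=(a(z)+a(w)-k)/2$. By \eqref{E:NA} and \eqref{E:kpoint},
\begin{equation}\label{E:two}
e^{-2h}\leq C\Big(|z-w|+\sqrt{\delta(z)\delta(w)}\Big),\qquad(1-e^{-k})e^{-2h}\leq C|z-w|.
\end{equation}
In particular, $h>0$ for $z,w$ close to $p$. Take $\gamma$, $h'$ and $t_0$ as in the proof of Theorem~\ref{T:royden}, with $O=V\cap\Omega$. By \eqref{E:tent}, the curve stays in $V$ and satisfies $\delta(\gamma(t))\leq Ce^{-2h'-2|t-t_0|}$. Integrating \eqref{E:sm1} along $\gamma$ and letting $\eps\to0$, we obtain
\[
\koba_{U\cap\Omega}(z,w)\leq k+C(1-e^{-k})e^{-4h}.
\]
Multiplying the two inequalities in \eqref{E:two} gives \eqref{E:sm2}.
\end{proof}

\end{document}
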